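\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vb}{\overline{v}}
\newcommand{\uh}{\widehat{u}}
\newcommand{\hc}{h_{crit}}

\newtheorem{de}{Definition}[subsection]
\newtheorem{theo}{Theorem}[section]
\newtheorem{properties}[theo]{Properties}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}[section]

\title{A sharp threshold for the reversal of pest invasions by generalist natural enemies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent{\bf Abstract.}
A resident generalist predator can push back an invading pest if it handles its prey quickly enough. For the reaction-diffusion model with logistic growth and a type II functional response, Madec, Casas, Barles and Suppo proved extinction of the pest for handling times $h<h^-$ and invasion for $h>h^+$. In the transition zone between these two values, their simulations suggested that a single critical value decides the outcome.

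We prove that this critical value exists, and is the same for all front-like initial conditions, when the relative growth rate $r$ of the predator exceeds an explicit constant and its relative diffusion rate $d$ is at most a small multiple of $r$. It depends on $r$ and $d$ only through $d/r$, decreases with this ratio, and is computed to first order. The proof uses a Lyapunov functional, built on an invariant manifold of the stationary equations, in place of a comparison principle.

We also show that the statement for all $r$ and $d$ is false, and that neither restriction can be removed. With slow predators, adding prey at the initial time can turn an invasion into an extinction. With very mobile predators, the prey can survive in a stationary spike. Finally, among conditions valid for all $r$ and $d$, we find the optimal bound for uniform extinction and we lower the bound $h^+$ for invasion.}

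\section{Introduction}

\subsection{Predicting the direction of a pest invasion}

Natural enemies that already live in a habitat are an inexpensive defense against an invading pest. To rely on them, one has to know whether the edge of the pest population will advance or retreat. \citet{OL} showed that a specialist predator can force a retreat when the prey has a strong Allee effect. A generalist needs no such help, since it is present ahead of the invasion and makes the prey-free state stable. This mechanism was explored by \citet{Fagan} and \citet{Magal}. The same model was studied in bounded habitats by \citet{DuShi}, and its non-spatial bifurcations were analyzed by \citet{SW}.

The closest work to ours is that of \citet{MCBS}. By freezing the predator at its lowest and at its highest density, they compared the prey with two scalar bistable equations. They obtained extinction when the handling time $h$ is below a value $h^-$ and invasion when it is above a value $h^+$. The gap is wide: in their main example $h^+$ is almost twice $h^-$. Inside this {\it transition zone} they observed numerically a critical value $\hc$, which increases with the growth rate of the predator and mostly decreases with its diffusion rate. To our knowledge, their conditions have not been improved and the existence of $\hc$ has not been proved.

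The obstacle is that predator-prey systems preserve no order. For two competitors an order is available, and the direction of bistable fronts is now well understood \citep{MXZ}. For predator-prey systems, bistable waves have been constructed and shown to be locally stable in singular limits \citep{Gardner,GJ}, but this does not decide the fate of general initial conditions. Moreover, in activator-inhibitor systems with a slow inhibitor, advancing and retreating fronts can coexist \citep{RT,IMN}. The existence of a single threshold is thus not obvious.

Our approach combines three known ideas. The first is the persistence of slow manifolds \citep{Fenichel}, which we apply to the {\it stationary} equations only. The second is the construction of Lyapunov functions for scalar parabolic equations by \citet{Zelenyak} and \citet{Matano}, in the form given for reflection symmetric equations by \citet{FGR}. The third is the use of localized energies to prove invasion in gradient systems \citep{Risler,GR}. Our system is neither scalar nor a gradient system. The new point is that the energy of the reduced stationary equation, corrected by the squared distance to the slow manifold, is a Lyapunov functional of the full evolution, with no remainder. This is why the threshold we obtain is exact.

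Section \ref{sec2} presents the model and the main result, theorem \ref{thmain}. Section \ref{sec3} shows that its hypotheses cannot be dropped. The results are discussed in section \ref{sec4} and proved in section \ref{sec5}.

\section{Model and main results}\label{sec2}

\subsection{Mathematical model}

In the dimensionless variables of \citet{MCBS}, the prey density $u$ and the predator density $v$ satisfy
\begin{equation}\label{sys}
\left\{\begin{array}{l}
u_t=u_{xx}+u(1-u)-\dfrac{Euv}{1+Ehu},\\[3mm]
v_t=d\,v_{xx}+r\Big(v(1-v)+\alpha\dfrac{Euv}{1+Ehu}\Big),
\end{array}\right.\qquad x\in\R,\ t>0,
\end{equation}
with
\begin{equation}\label{CI}
u(0,x)=u_0(x)\in[0,1],\qquad u_0(-\infty)=1,\qquad u_0(+\infty)=0,\qquad v(0,x)=1.
\end{equation}
Here $E$ is the encounter rate, $h$ the handling time and $\alpha$ the conversion rate. The numbers $r$ and $d$ are the growth and diffusion rates of the predator relative to those of the prey. All parameters are positive. We always assume $E>1$, so that the prey-free state $(0,1)$ is stable. Set
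$$\Theta(u)=\frac{Eu}{1+Ehu},\qquad f(u)=\frac{(1-u)(1+Ehu)}{E},\qquad g(u)=1+\alpha\Theta(u),\qquad \vb=g(1).$$
The two reaction terms are then $\Theta(u)(f(u)-v)$ and $rv(g(u)-v)$. We write $\max f$ for the maximum of $f$ on $[0,1]$. For a constant predator density $\nu$, we put $F_\nu=\Theta\,(f-\nu)$. If $1\le\nu<\max f$, this function is bistable, with zeros $0<u_\nu^-<u_\nu^+<1$.

\subsection{Main results}

The first two items below follow \citet{MCBS}.

\begin{de}
Consider the solutions of \eqref{sys}-\eqref{CI}.
\begin{itemize}
\item There is \emph{extinction} if $u(t,x)\to0$ as $t\to+\infty$ for each $x$, and \emph{uniform extinction} if this convergence is uniform on $\R$.
\item There is \emph{invasion} if there is no extinction.
\item Given $E,\alpha,r,d$, a number $\hc$ is a \emph{sharp threshold} if every $u_0$ leads to extinction when $h<\hc$ and every $u_0$ leads to invasion when $h>\hc$.
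\end{itemize}
\end{de}

We use the following results of \citet{MCBS}, which hold for all $r$, $d$ and $u_0$.
\begin{itemize}
\item There is uniform extinction if $h<h_1(E)=\big(2E-1+2\sqrt{E(E-1)}\big)/E$. One has $\max f>1$ exactly when $h>h_1$.
\item There is extinction if $h<h^-(E)$. Here $h^->h_1$, and $\int_0^{u_1^+}F_1$ has the sign of $h-h^-$.
\item There is invasion if $h>h^+(E,\alpha)$. Here $h^+>h^-$ is the value of $h$ for which $F_{\vb}$ is bistable with $\int_0^{u_{\vb}^+}F_{\vb}=0$.
\end{itemize}

\subsubsection{Analysis of the associated ODE system}

Without space, the model is
\begin{equation}\label{ODE}
u'=\Theta(u)(f(u)-v),\qquad v'=rv(g(u)-v).
\end{equation}
Define
$$F=\Theta\,(f-g),\qquad W(u)=\int_0^uF.$$
\citet{MCBS} showed that there is $h^*(E,\alpha)>h_1$ with the following properties. If $h<h^*$, all solutions of \eqref{ODE} starting in $[0,1]\times\{1\}$ converge to $(0,1)$. If $h>h^*$, then $F$ has two zeros $\uh<u^*$ in $(0,1)$. They are simple, and $F$ is positive only between them. We put $v^*=g(u^*)$.

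\begin{theo}\label{thODE}
Let $E>1$ and $\alpha>0$.
\begin{itemize}
\item[(i)] There is a unique $h_0=h_0(E,\alpha)>h^*$ for which $W(u^*)=0$, and $h^-<h_0<h^+$. If $h<h_0$ then $W<0$ on $(0,1]$. If $h>h_0$ then $W(u^*)>0$.
\item[(ii)] There is $h_0'\in(h^*,h_0)$ such that, for $h\ge h_0'$ and $r\ge\alpha E$, the solution of \eqref{ODE} starting at $(1,1)$ converges to $(u^*,v^*)$. The same is true for any $h>h^*$ if $r$ is large enough.
\end{itemize}
\end{theo}

\subsubsection{Analysis of the PDE system}

Our main result reduces the transition zone to a single value of $h$.

\begin{theo}\label{thmain}
Let $E>1$ and $\alpha>0$. There exist $\delta_0=\delta_0(E,\alpha)>0$ and a $C^2$ map $\hc:[0,\delta_0]\to(h^-,h^+)$ with the following property. Assume that
\begin{equation}\label{hyp}
r\ge\alpha E\qquad\text{and}\qquad 0<d\le\delta_0\,r,
\end{equation}
and let $(u,v)$ be any solution of \eqref{sys}-\eqref{CI}.
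\begin{itemize}
\item If $h<\hc(d/r)$, there is extinction.
\item If $h>\hc(d/r)$, there is invasion.
\end{itemize}
Moreover, for $h\in[h^-,h^+]$ there is $c>0$, independent of $u_0$, such that, as $t\to+\infty$, $(u,v)\to(0,1)$ uniformly on $\{x\ge-ct\}$ in the first case, and $(u,v)\to(u^*,v^*)$ uniformly on $\{x\le ct\}$ in the second.
\end{theo}

No monotonicity, decay rate or closeness to a wave is required of $u_0$. Any given $d$ is covered as soon as $r\ge\max(\alpha E,d/\delta_0)$.

\begin{properties}\label{prop}
The map $\hc$ is decreasing, and $\hc(\delta)=h_0-k_0\delta+O(\delta^2)$, where
$$k_0=\alpha\,\frac{\displaystyle\int_0^{u^*}|W|\Big(\frac{\Theta|\Theta''|}{g}+\frac{\Theta'^2}{g^2}\Big)du}{\displaystyle\int_0^{u^*}\Theta^2(1+2\alpha\Theta)\,du}>0$$
is evaluated at $h=h_0$. For $h=\hc(d/r)$, system \eqref{sys} has a stationary front joining $(u^*,v^*)$ to $(0,1)$.
\end{properties}

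\begin{remark}
The equation for $h_0$ is explicit, since with $z=Ehu$,
$$W(u)=\frac{u^2}2-\frac{u^3}3-\frac{z-\ln(1+z)}{Eh^2}-\frac{\alpha}{Eh^3}\Big(z-2\ln(1+z)+\frac z{1+z}\Big).$$
For $E=2$ and $\alpha=4$, one finds $h^-\approx3.3$, $h_0\approx5.9$ and $h^+\approx6.3$.
\end{remark}

The next result needs no assumption on $r$ or $d$.

\begin{theo}\label{thall}
Let $E>1$ and $\alpha>0$.
\begin{itemize}
\item[(i)] If $h<\min(h^*,h^-)$, there is uniform extinction for all $r$, $d$ and $u_0$. This bound is greater than $h_1$, and it cannot be replaced by any larger number.
\item[(ii)] Let $\nu=g(u_1^+)$. If $\vb<\max f$ and $\int_0^{u_\nu^+}F_\nu>0$, there is invasion for all $r$, $d$ and $u_0$. These conditions hold for $h$ in a neighborhood of $h^+$, so the bound $h^+$ is never optimal.
\end{itemize}
\end{theo}

\section{The transition zone for slow or very mobile predators}\label{sec3}

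One would like a sharp threshold to exist for all $r$ and $d$. We now show that it may fail to exist when either inequality in \eqref{hyp} is dropped and the other is kept. We use the initial conditions
$$u_0^L(x)=\min\{1,(1-x/L)_+\},\qquad L\ge1,$$
which are nonincreasing in $x$ and nondecreasing in $L$.

\subsection{Influence of $r$}

\begin{theo}\label{thslow}
Let $E>1$, $\alpha>0$ and $D>0$.
\begin{itemize}
\item[(i)] Assume $h>h^-$ and $\vb<\max f$. If $r$ is small enough, then for all $d\in(0,D]$ the initial condition $u_0^1$ leads to invasion.
\item[(ii)] Assume $\alpha\le2(E-1)/E$. There is $h_2>h^-$ such that, if $h^-<h<h_2$ and $r$ is small enough, then for each $d\in(0,D]$ the initial condition $u_0^L$ leads to extinction for all large $L$.
\end{itemize}
\end{theo}

If $\alpha$ is small, then $\vb<\max f$ for all $h\ge h^-$, so both parts apply on $(h^-,h_2)$. Using two values of $h$ in this interval, we see that {\it there is no sharp threshold for small $r$, however small $d/r$ is}. Note that it is the larger initial population that dies out.

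\subsection{Influence of $d$}

The range $h^-<h<h^*$ is Zone II of \citet{MCBS}. They showed that it is nonempty when $\alpha$ is large or $E$ is close to $1$.

\begin{theo}\label{thmobile}
Assume $h^-<h<h^*$. There is $\delta_1$ such that the following holds for $r\ge\alpha E$ and $d\ge\delta_1r$.
\begin{itemize}
\item For large $L$, the initial condition $u_0^L$ leads to uniform extinction.
\item For some $u_0$ satisfying \eqref{CI}, the solution converges uniformly to a steady state whose prey component is not zero. In particular, there is invasion.
\end{itemize}
\end{theo}

Hence, whenever Zone II is nonempty, {\it there is no sharp threshold for large $d/r$, however large $r$ is}. The surviving initial conditions are finely tuned, and we make no claim of stability for the steady state, which is a narrow spike of prey.

\begin{remark}
Theorems \ref{thslow}(i) and \ref{thmobile} show that $h^-$ is the best extinction bound valid for all $r$, $d$ and $u_0$, provided that $\vb<\max f$ at $h=h^-$ or that $h^-<h^*$.
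\end{remark}

\section{Conclusion and discussion}\label{sec4}

\subsection{Summary of the results}

Under \eqref{hyp}, the outcome is known for every initial condition and every handling time except $h=\hc$. It is decided by an equal-area rule, which tends to $\int_0^{u^*}F=0$ as $d/r\to0$. Without \eqref{hyp}, the parameters alone may not determine the outcome.

Some questions remain open. Our $\delta_0$ is not explicit, and we do not locate the exact boundary of the set of $(r,d)$ for which a sharp threshold exists. For each $E$, the counterexamples cover small and large values of $\alpha$, but not all intermediate ones. The best invasion bound valid for all $r$ and $d$ lies in $[h_0,h^+)$ by theorems \ref{thmain} and \ref{thall}, and we do not know its value.

\subsection{Biological interpretation of the main results}

The ratio $d/r$ compares the squared distances that predator and prey travel during their respective growth times. When it increases, predators born where the pest is abundant are lost to places where it is absent. Properties \ref{prop} quantify this loss, and confirm in the range \eqref{hyp} the trends observed by \citet{Fagan} and \citet{MCBS}.

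When the predator responds slowly, the shape of the invasion matters. A steep front starts to move at once and always meets predators at their resting density. A gradual front takes a long time to form. Meanwhile predators build up on it, and they then drive it back.

\section{Proofs}\label{sec5}

\subsection{Preliminaries}\label{prelim}

By comparison, $0\le u\le1$ and $1\le v\le\vb\le1+\alpha E$. Solutions are smooth for $t>0$, with bounded derivatives for $t\ge1$. Since $u_t-u_{xx}$ is bounded in terms of $E$ and $\alpha$, there is $M=M(E,\alpha)$ such that $|u_x|\le M$ for $t\ge1$. As $1+Eh_1\ge2E$, we have for $h\ge h_1$ and $u\in[0,1]$
\begin{equation}\label{half}
0\le\Theta(u)\le\tfrac12,\qquad \vb\le1+\tfrac\alpha2,\qquad 0<g'(u)\le\alpha E.
\end{equation}
We use the following classical facts.

\begin{itemize}
\item[(A)] Solutions depend continuously on their initial data for locally uniform convergence. Consequently the limits of $(u,v)$ as $x\to-\infty$ and $x\to+\infty$ are the solutions of \eqref{ODE} starting at $(1,1)$ and $(0,1)$, and $u_x\to0$ at both ends. Likewise, the solution issued from $u_0^L$ differs from the solution of \eqref{ODE} starting at $(u_0^L(x),1)$ by $o(1)$ as $L\to\infty$, uniformly on $[0,T]\times\R$ for each $T$.

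\item[(B)] Let $1\le\nu<\max f$. The equation $U_t=U_{xx}+F_\nu(U)$ has a decreasing front $\Psi(x-ct)$ from $u_\nu^+$ to $0$, and $c$ has the sign of $\int_0^{u_\nu^+}F_\nu$. If $0\le U(0,\cdot)\le1$ and $\liminf_{-\infty}U(0,\cdot)>u_\nu^->\limsup_{+\infty}U(0,\cdot)$, then $U$ approaches a translate of this front uniformly \citep{FM,Fife}. An entire solution lying between two translates of the front is itself a translate \citep{BH}.

\item[(C)] Consider a smooth system $\dot X=\eps A(X,Z)$, $\dot Z=B(X,Z)$, with $X$ in a torus. Suppose that $B$ vanishes on a smooth graph $Z=Z_0(X)$, along which $\partial_ZB$ has no eigenvalue on the imaginary axis. Given $k$, the graph has a neighborhood such that, for small $|\eps|$, the complete orbits contained in this neighborhood fill exactly a graph $Z=Z_\eps(X)$, of class $C^k$ in $(X,\eps)$ \citep{Fenichel,HPS}.
\end{itemize}

\subsection{Proof of theorem \ref{thODE}}

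{\it (i)} For $u\in(0,1)$ we have $F_{\vb}<F<F_1$ and $\partial_hF=\Theta^2(1+2\alpha\Theta)>0$. The function $W(u)/u^2$ extends continuously to $u=0$, with value $(1-E)/2<0$. Its maximum on $[0,1]$ is continuous in $h$, negative for $h\le h^-$ and positive for $h=h^+$. If this maximum is nonnegative for some $h$, it is positive for all larger $h$. So it changes sign at a unique $h_0\in(h^-,h^+)$. For $h\ge h_0$, $F$ is positive somewhere, so $h>h^*$, and $u^*$ is the only positive local maximum point of $W$. This proves (i).

{\it (ii)} Let $h>h^*$, $r\ge\alpha E$ and $\rho=v-g(u)$. By \eqref{half}, $\Theta+g'/r\le3/2$. Hence along \eqref{ODE},
\begin{equation}\label{quad}
\frac d{dt}\Big(-W(u)+\frac{\rho^2}{2r}\Big)=-u'^2-\Big(\Theta+\frac{g'}r\Big)\rho u'-v\rho^2\le-\frac14(u'^2+\rho^2).
\end{equation}
The solution thus converges to an equilibrium, and it is enough to show that $\inf u>\uh$.

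Let $N(u)=E^{-1}\ln u+hu$, so that $N'=1/\Theta$. Then
$$\frac d{dt}\Big(N(u)-\frac{\ln v}r\Big)=f(u)-g(u)\ge0\qquad\text{as long as }\uh\le u\le u^*.$$
After $u$ enters this interval through $u^*$, and while it stays there, we get $N(u)\ge N(u^*)-r^{-1}\ln\vb\ge N(u^*)-\alpha/(2r)$. Therefore $\inf u>\uh$ provided that
\begin{equation}\label{ratio}
\ln(u^*/\uh)>\alpha E/(2r).
\end{equation}
This holds for large $r$.

Now let $h\ge h_0$. The function $(1+Ehu)^2F(u)/u$ is a cubic polynomial, with roots $\uh$, $u^*$ and a negative root $-n$. So $F=u^2(u-\uh)(u^*-u)\,j(u)$, where $j(u)=(Eh)^2(1+n/u)(1+Ehu)^{-2}$ is positive and decreasing. It follows that
$$0\le W(u^*)\le j(\uh)\int_0^{u^*}u^2(u-\uh)(u^*-u)\,du=\frac{j(\uh)(u^*)^4}{60}\,(3u^*-5\uh).$$
Thus $\ln(u^*/\uh)\ge\ln(5/3)>1/2$. By continuity, $\ln(u^*/\uh)>1/2$ also for $h$ slightly below $h_0$. This gives \eqref{ratio} for all $r\ge\alpha E$.\qed

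\subsection{Proof of theorem \ref{thmain}}

By the results recalled in section \ref{sec2}, we may assume $h\in I=[h^-,h^+]$. Put $\delta=d/r$. In steps 1 to 3, all constants, including those in $O(\delta)$, depend only on $E$ and $\alpha$, and $\delta_0$ is decreased finitely many times.

\paragraph{Step 1. Reduction of the stationary equations.}
Steady states solve
\begin{equation}\label{stat}
u''+\Theta(u)(f(u)-v)=0,\qquad \delta v''+v(g(u)-v)=0.
\end{equation}
With $\eps=\sqrt\delta$ and the variable $x/\eps$, this becomes
$$\dot u=\eps p,\qquad\dot p=-\eps\Theta(u)(f(u)-v),\qquad\dot h=0,\qquad\dot v=q,\qquad\dot q=v(v-g(u)).$$
Multiply the first two right-hand sides by a cutoff function of $(u,p,h)$, even in $p$ and equal to $1$ near the box $[0,1]\times[-M,M]\times I$. Modify $g$ away from the box so that it is positive and periodic in $(u,h)$. We may then regard $(u,p,h)$ as a point of a torus.

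Along $\{v=g(u),\,q=0\}$ the normal eigenvalues are $\pm\sqrt g$. So (C) gives an invariant graph, as smooth as we wish. The system is invariant under $(\eps,p)\mapsto(-\eps,-p)$ and reversible under $(p,q)\mapsto(-p,-q)$. By the characterization in (C), the $v$-component of the graph is even in $p$ and even in $\eps$.

An even function of class $C^{2k}$ is a $C^k$ function of the square of its variable, also in the presence of parameters \citep{Whitney}. The $v$-component is therefore a function $V(u,s)$ of $u$ and $s=p^2/2$, of class $C^4$ in $(u,s,h,\delta)$, and equal to $g(u)$ for $\delta=0$. We extend $V-g$ to all $s\in\R$, with compact support, by a linear extension operator. Then
\begin{equation}\label{close}
V=g+O(\delta)\quad\text{in }C^3.
\end{equation}
Define
$$G(u,s)=\Theta(u)\big(f(u)-V(u,s)\big),\qquad Y(u,p)=p\,(V_u-GV_s)(u,p^2/2).$$
On the graph, $u''=-G$ and $v'=Y$. Its invariance under \eqref{stat} means that
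\begin{equation}\label{inv}
\delta\,(pY_u-GY_p)+V(g-V)=0\qquad\text{for }0\le u\le1,\ |p|\le M.
\end{equation}
At $p=0$, this gives $G-F=\Theta(g-V)=\delta\,\Theta GY_p/V$. Consequently
\begin{equation}\label{G0}
G(u,0)=(1+O(\delta))F(u),\qquad\text{and}\qquad V(u,0)=g(u)\ \text{ when }F(u)=0.
\end{equation}

\paragraph{Step 2. The potential and the threshold.}
Let $H(u,s)$ be the value at $u=0$ of the solution of $ds/du=-G(u,s)$ that passes through $(u,s)$. Then $H$ is $C^4$, it equals $s+W(u)$ for $\delta=0$, and
$$H_u=mG,\qquad\text{where }m:=H_s=1+O(\delta).$$
In particular, $H(U,U'^2/2)$ is constant along solutions of $U''+G(U,U'^2/2)=0$. Let $P(u)=H(u,0)$. By \eqref{G0},
\begin{equation}\label{P}
P(0)=0,\qquad P'(u)=(1+O(\delta))F(u).
\end{equation}

For $h>h^*$, set $\Delta(h,\delta)=P(u^*)$. We have $\Delta(h_0,0)=0$ and $\partial_h\Delta(h_0,0)=\int_0^{u^*}\partial_hF>0$. The implicit function theorem gives a $C^2$ map $\hc$, with $\hc(0)=h_0$, such that $\Delta$ has the sign of $h-\hc(\delta)$ on a fixed neighborhood of $h_0$. We choose $\delta_0$ so that $\hc$ takes its values in $(\max(h^-,h_0'),h^+)$. Define
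$$a=0\quad\text{if }h<\hc(\delta),\qquad a=u^*\quad\text{if }h>\hc(\delta).$$
We claim that, for all $h\in I\setminus\{\hc(\delta)\}$,
\begin{equation}\label{max}
P(u)<P(a)\ \text{ for }u\in[0,1]\setminus\{a\},\qquad\text{and}\qquad P''(a)<0.
\end{equation}
By \eqref{P}, the only local maximum points of $P$ are $0$ and, when $h>h^*$, $u^*$. Both are nondegenerate. This proves the claim in the fixed neighborhood of $h_0$. On the rest of $I$, theorem \ref{thODE}(i) gives $W\le-cu^2$ to the left and $W(u^*)\ge c$ to the right, for some $c>0$. The claim follows there from $P-W=O(\delta)u^2$.

Following \citet{FGR}, we introduce
$$\Lambda(u,p)=P(a)-P(u)+\int_0^p(p-\sigma)\,m(u,\sigma^2/2)\,d\sigma.$$
Then $\Lambda_{pp}=m$ and $p\Lambda_p-\Lambda=H(u,p^2/2)-P(a)$. Differentiating the last identity in $u$ gives
\begin{equation}\label{EL}
p\Lambda_{pu}-\Lambda_u=mG.
\end{equation}

\paragraph{Step 3. An energy inequality for the full system.}
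Let $(u,v)$ solve \eqref{sys}-\eqref{CI} and let $t\ge1$. We evaluate the functions above at $u=u(t,x)$, $p=u_x(t,x)$, and set
$$\rho=v-V,\qquad R=u_{xx}+G,\qquad \mathcal E=\Lambda+\frac{\rho^2}{2r},\qquad\mathcal D=u_t^2+\rho^2+\delta\rho_x^2.$$
The prey equation reads $R=u_t+\Theta\rho$.

\begin{lemma}\label{lemE}
Under \eqref{hyp}, there is a flux $J$ such that
$$\partial_t\mathcal E\le\partial_xJ-\tfrac18\mathcal D\qquad\text{and}\qquad|J|\le C|u_x||u_t|+C\mathcal D.$$
\end{lemma}

\begin{proof}
By \eqref{EL}, $\partial_x\Lambda_p-\Lambda_u=mR$. Hence $\partial_t\Lambda=\partial_x(\Lambda_pu_t)-mRu_t$. Put $b=pV_s$. The chain rule gives
$$\partial_xV=Y+bR,\qquad\partial_xY=pY_u-GY_p+Y_pR,\qquad\partial_tV=V_uu_t+bu_{xt}.$$
We insert $v=V+\rho$ in the predator equation. The terms that contain none of $\rho$, $R$, $u_t$ cancel, by \eqref{inv}. What remains is
$$\frac{\rho_t}r=\delta\,\partial_x(\rho_x+bR)+\delta Y_pR-(v+V-g)\rho-\frac{V_uu_t+bu_{xt}}r.$$
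Multiply by $\rho$, and let $J=\Lambda_pu_t+\delta\rho(\rho_x+bR)-b\rho u_t/r$. This flux satisfies the stated bound, and
\begin{align*}
\partial_t\mathcal E-\partial_xJ={}&-mRu_t-(v+V-g)\rho^2-\frac{V_u}r\rho u_t\\
&-\delta\rho_x^2+\Big[\delta Y_pR\rho-\delta b\rho_xR+\frac{(b\rho_x+\rho\,\partial_xb)\,u_t}r\Big].
\end{align*}
By \eqref{close}, the first line of the right-hand side equals
$$-u_t^2-\Big(\Theta+\frac{g'}r\Big)\rho u_t-v\rho^2+O(\delta)(u_t^2+\rho^2).$$
As in \eqref{quad}, this is at most $-(\frac14-C\delta)(u_t^2+\rho^2)$.

Next, $b=O(\delta)$ and $\partial_xb=b_up+b_p(R-G)=O(\delta)(1+|R|)$. Also $\rho$ and $Y_p$ are bounded, $|R|\le|u_t|+|\rho|$ and $1/r\le1/(\alpha E)$. So the bracket is at most $\frac\delta2\rho_x^2+C\delta(u_t^2+\rho^2)$. The lemma follows for $\delta_0$ small.
\end{proof}

\paragraph{Step 4. An interface always dissipates energy.}
From now on, constants may depend on all the parameters, but not on the solution or on the small number $\eps>0$, which is unrelated to that of step 1. Let $\omega(x)=e^{-\eps|x-y|}$, where $y\in\R$.

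\begin{lemma}\label{lemD}
There are $\eta,c>0$ such that the following holds for all small $\eps$. If $U:\R\to[0,1]$ is $C^2$, with $|U'|\le M$ on $\R$ and $|U-a|\le\eta$ on $[y,\infty)$, then
$$\int_\R\omega\,\big(U''+G(U,U'^2/2)\big)^2\ \ge\ c\,\eps\int_\R\omega\,\big((U-a)^2+U'^2\big).$$
\end{lemma}

\begin{proof}
Write $R=U''+G$ and $Q=(U-a)^2+U'^2$. Since $F'(a)<0$, by \eqref{close} and \eqref{G0} we can fix $\eta$ such that
$$-(u-a)G(u,s)\ge c(u-a)^2-s/2\qquad\text{for }u\in[0,1],\ |u-a|\le2\eta,\ s\ge0.$$
Let $X=\sup\{x:|U(x)-a|\ge2\eta\}\in[-\infty,y]$. Multiply $R$ by $-\omega(U-a)$ and integrate by parts on $(X,\infty)$. Since $|\omega'|\le\eps\omega$, we get for small $\eps$
\begin{equation}\label{right}
\int_X^\infty\omega Q\le C\int_\R\omega R^2+C\omega(X).
\end{equation}
This proves the lemma if $X=-\infty$. Otherwise $\int_{-\infty}^X\omega Q\le C\omega(X)/\eps$, because $X\le y$. So it suffices to show that $\omega(X)\le C\int\omega R^2$ for all small $\eps$.

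If this fails, then after translation there are $\eps_n\to0$ and functions $U_n$, with $X_n=0$, such that $\int\omega_nR_n^2=o(\omega_n(0))$. Since $\omega_n(x)\ge\omega_n(0)e^{-\eps_n|x|}$, we have $R_n\to0$ in $L^2_{loc}$. A subsequence of $U_n$ converges in $C^1_{loc}$ to a solution $U:\R\to[0,1]$ of $U''+G=0$ with $|U(0)-a|=2\eta$. By \eqref{right} and Fatou's lemma, $\int_0^\infty Q<\infty$. Hence $U(+\infty)=a$ and $H(U,U'^2/2)\equiv P(a)$.

If $U'$ vanished at some point, \eqref{max} would give $U=a$ there, and then $U\equiv a$. So $U$ is strictly monotone and $U(-\infty)\ne a$. But $U'\to0$ along a sequence tending to $-\infty$, so $P(U(-\infty))=P(a)$. This contradicts \eqref{max}.
\end{proof}

\paragraph{Step 5. Spreading of the state $a$.}
If $a=u^*$, we replace $x$ by $-x$. Define
$$\mathcal F(t,y)=\int_\R e^{-\eps|x-y|}\,\mathcal E(t,x)\,dx,\qquad\mathcal M(t,y)=\sup_{y'\ge y}\mathcal F(t,y').$$
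By \eqref{max}, $\mathcal E$ is bounded above and below by positive multiples of $(u-a)^2+u_x^2+\rho^2$. For small $\eps$, lemma \ref{lemE} and Young's inequality give
$$\partial_t\mathcal F\le\eps\int\omega|J|-\frac18\int\omega\mathcal D\le-\frac1{16}\int\omega\mathcal D+C\eps^2\mathcal F.$$
By the Sobolev inequality on unit intervals, there is $\eta_1>0$ such that $\mathcal M(t,y)\le2\eta_1$ implies $|u(t,\cdot)-a|\le\eta$ on $[y,\infty)$. In that case, lemma \ref{lemD} and the bound $R^2+\rho^2\le C\mathcal D$ give $\int\omega\mathcal D\ge c\eps\mathcal F$ for every center $y'\ge y$. This gain, of order $\eps$, dominates the loss of order $\eps^2$. We can thus fix $\eps$ and $\gamma>0$ such that $\partial_t\mathcal F\le(\ln2)\mathcal F$ always holds, and
$$\partial_t\mathcal F(t,y')\le-2\gamma\mathcal F(t,y')\qquad\text{if }y'\ge y\text{ and }\mathcal M(t,y)\le2\eta_1.$$
Suppose that $\mathcal M(t,y)\le\eta_1$. Then $\mathcal M(\cdot,y)\le2\eta_1$ on $[t,t+1]$, and so $\mathcal M(t+1,y)\le e^{-2\gamma}\mathcal M(t,y)$. Moving the center of the weight by $\gamma/\eps$ costs at most a factor $e^\gamma$. Therefore
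\begin{equation}\label{iter}
\mathcal M(t,y)\le\eta_1\quad\Longrightarrow\quad\mathcal M(t+1,y-\gamma/\eps)\le e^{-\gamma}\mathcal M(t,y).
\end{equation}

\paragraph{Conclusion.}
By (A) and theorem \ref{thODE}(ii), $(u,v)(t,+\infty)\to(a,g(a))$ as $t\to\infty$. By \eqref{G0}, $\mathcal E$ vanishes at this constant state. Hence $\mathcal M(t_0,y_0)\le\eta_1$ for some $t_0\ge1$ and some $y_0$. Iterating \eqref{iter}, we get $\mathcal M(t,-ct)\to0$ for every $c<\gamma/\eps$. Since $|v-g(a)|\le|\rho|+C|u-a|+C|u_x|$, and $u_x$, $v_x$ are bounded, $(u,v)\to(a,g(a))$ uniformly on $\{x\ge-ct\}$.\qed

\paragraph{Proof of properties \ref{prop}.}
By \eqref{inv}, $V=g+\delta\,(2sg''-Fg')/g+O(\delta^2)$. By the definition of $H$, we have $\Delta=\int_0^{u^*}G(u,s(u))\,du$, where $s'=-G$ and $s(u^*)=0$. At $(h,\delta)=(h_0,0)$, $G=F$ does not depend on $s$, and $s(u)=-W(u)$. We may assume that $M$ was chosen with $M^2\ge1+8\max|W|$ for $h\in I$. As $W$ vanishes at $0$ and $u^*$, an integration by parts gives
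$$\partial_\delta\Delta(h_0,0)=\int_0^{u^*}\frac\Theta g\,(2Wg''+W'g')=\int_0^{u^*}W\Big(\frac\Theta g\,g''-\Big(\frac\Theta g\Big)'g'\Big).$$
Here $W<0$, $g''=\alpha\Theta''<0$ and $(\Theta/g)'=\Theta'/g^2$. Thus $\hc'(0)=-\partial_\delta\Delta/\partial_h\Delta=-k_0<0$, and $\hc$ is decreasing if $\delta_0$ is small.

For $h=\hc$, we have $P(0)=P(u^*)=0$ and $P<0$ in between. The curve $\{H(u,p^2/2)=0,\ p<0,\ 0<u<u^*\}$ lies in $\{|p|\le M\}$ and is a heteroclinic orbit of $U''+G=0$. Together with $v=V(U,U'^2/2)$, it solves \eqref{stat}.\qed

\subsection{Proof of theorem \ref{thall}}

{\it (i)} Choose $h'$ with $\max(h,h_1)<h'<h^-$. Since $v\ge1$ and $F_1$ increases with $h$, the function $u$ is a subsolution of $U_t=U_{xx}+F_1(U)$ with parameter $h'$. The front $\Psi$ of that equation has speed $c<0$. As $h<h^*$, (A) gives a time at which both limits $u(t,\pm\infty)$ are below its middle zero. Applying (B) to $u(t,x)$ and to $u(t,-x)$, by comparison, we get
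$$u(t,x)\le\Psi(|x|-ct-x_0)+o(1)\longrightarrow0\quad\text{uniformly in }x.$$
Conversely, let $h>h^*$ and take $r$ large. Then $u(t,-\infty)\to u^*$ by theorem \ref{thODE}(ii), so there is no uniform extinction. If $h^-<h<h^*$, we use theorem \ref{thmobile}, whose proof is independent of this one.

{\it (ii)} Since $v\ge1$, we have $\limsup_{t\to\infty}\sup_xu\le u_1^+$. The predator equation then gives $\limsup_{t\to\infty}\sup_xv\le\nu<\vb$. Choose $\nu'\in(\nu,\vb)$ so close to $\nu$ that the front of $F_{\nu'}$ has positive speed. For large $t$ we have $v\le\nu'$.

Let $\mu$ be the maximum point of $f$. As $f(\mu)>\vb$, the limit $u(t,-\infty)$ stays above $\mu>u_{\nu'}^-$. Invasion follows by comparison and (B). Finally, at $h=h^+$ we have $\vb<\max f$, and $F_\nu>F_{\vb}$ on $(0,1]$. So both conditions hold at $h^+$, and by continuity nearby.\qed

\subsection{Proof of theorem \ref{thslow}}

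Put $w=v-1$. This function satisfies
\begin{equation}\label{w}
r\alpha\Theta(u)-r\vb\,w\ \le\ w_t-dw_{xx}\ \le\ r\vb\alpha E\,u,\qquad w(0,\cdot)=0.
\end{equation}

\subsubsection*{(i) A steep front invades}

Let $\Psi$ be the front of $F_1$, with speed $c>0$. Let $\mu\in(u_1^-,u_1^+)$ be the maximum point of $f$, and fix $\theta\in(0,u_1^-/2)$. Choose $\ell\ge1$ and $\gamma>0$ with $\Psi(-\ell)\ge\mu+2\gamma$ and $\Psi(\ell)\le\theta-2\gamma$. We say that a function with values in $[0,1]$ {\it has a front at $X$} if it is at least $\mu$ on $(-\infty,X-\ell]$ and at most $\theta$ on $[X+\ell,\infty)$.

\paragraph{Step 1.}
There is $T>0$ with the following property. If $U_t=U_{xx}+F_1(U)$ and $U(0,\cdot)$ has a front at $0$, then $U(T,\cdot)$ has a front at some $X\ge cT/2$, with a margin $\gamma$ in both inequalities.

Indeed, take such solutions $U_k$ and times $T_k\to\infty$. All the $U_k$ lie between the solutions issued from $\mu{\bf1}_{x\le-\ell}$ and $\theta+(1-\theta){\bf1}_{x<\ell}$. By (B), a subsequence of $U_k(T_k+t,cT_k+x)$ converges to an entire solution lying between two translates of the front, hence to a translate. These two bounds also make the convergence uniform in $x$ at $t=0$. So the property cannot fail along a sequence $T_k\to\infty$.

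\paragraph{Step 2.}
The function $u_0^1$ has a front at $X_0=0$. Assume that $u(jT,\cdot)$ has a front at $X_j$ for $j\le n$, with $X_j-X_{j-1}\ge cT/2$. The constants below do not depend on $n$, $r$ or $d\le D$.

By comparison with the equation for $F_1$, there is $R\ge1$ such that $u\le2\theta$ on $[jT,(j+1)T]\times[X_j+R,\infty)$ for each $j\le n$. Let $\xi(t)$ interpolate linearly the values $\xi(jT)=X_j+R$, with slope $c$ after time $nT$. Then $\xi'\ge c/2$. Choose $\kappa\in(0,c/(4D)]$ such that $F_1(u)\le-\kappa^2u$ on $[0,2\theta]$. The maximum principle on $\{x\ge\xi(t)\}$ gives
$$u\le e^{-\kappa(x-\xi(t))}\qquad\text{for }t\le(n+1)T,$$
and this bound is trivial for $x\le\xi(t)$. Since $\kappa\xi'-d\kappa^2\ge\kappa c/4$, \eqref{w} then gives $w\le Cre^{-\kappa(x-\xi(t))}$.

Let $U$ solve $U_t=U_{xx}+F_1(U)$ with $U=u$ at time $nT$. The bound on $w$ implies
\begin{equation}\label{uU}
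|u-U|\le Cr\,e^{-\kappa(x-X_n)}\qquad\text{at time }(n+1)T.
\end{equation}
On the other hand, $F_{\vb}(\mu)>0$. So comparison with the equation for $F_{\vb}$ gives $R'>0$ such that $u((n+1)T,\cdot)\ge\mu$ on $(-\infty,X_n-R']$. If $Cre^{\kappa R'}\le\gamma$, step 1 and \eqref{uU} show that $u((n+1)T,\cdot)$ has a front at some $X_{n+1}\ge X_n+cT/2$. By induction, $\limsup_{t\to\infty}u(t,x)\ge\mu$ for every $x$.\qed

\subsubsection*{(ii) A gradual front retreats}

Let $F^0$ be the function $F_1$ for $h=h^-$, let $u^+$ be its largest zero, and put $\lambda=\sqrt{E-1}$. The function $F^0(u)/u$ is concave, equal to $-\lambda^2$ at $0$ and to $0$ at $u^+$. So we can fix small $\theta,\beta>0$ such that
$$(F^0)'\le-2\beta\ \text{ on }[0,4\theta]\cup[u^+-\theta,u^++3\theta],\qquad F^0(u)\ge-\lambda^2u\ \text{ on }[0,u^++\theta].$$
Let $\Phi$ be the decreasing stationary front of $F^0$, with $\Phi(0)=u^+-\theta/2$. It satisfies $\Phi(x)\le Ce^{-\lambda x}$ on $\R$.

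Let $\eta>0$ be small, depending on $E$ and $\alpha$. Set $h_2=h^-+\eta^2$ and let $h\in(h^-,h_2)$. Then $F^0\le F_1\le F^0+\eta^2$, and $F_1(u)\le-\beta u$ on $[0,\theta]$. There is $t_1\ge1$, independent of $r$, $d$ and $u_0$, such that $u\le u^++\theta/2$ for $t\ge t_1$. By \eqref{half}, $\Theta(u)w\le E\alpha u/2\le\lambda^2u$, so
\begin{equation}\label{low}
u_t-u_{xx}\ge-2\lambda^2u\qquad\text{for }t\ge t_1.
\end{equation}
We shall show that the following property holds for all $t\ge1/r$:
\begin{equation}\tag{$\mathcal P$}
w(t,x)\ge\eta\quad\text{at every point $x$ where }u(t,x)\ge\theta.
\end{equation}
The first step says that, as long as $(\mathcal P)$ holds, a wide gap in the prey population expands.

\begin{lemma}\label{lemgap}
There are $C_*,c_*>0$, depending only on $E$, and $T_1=T_1(E,\eta)$ with the following property. Put $\xi_0=\frac1{2\lambda}\ln\frac1\eta+C_*$. Assume that $(\mathcal P)$ holds on $[s,t)$, where $s\ge t_1$ and $t-s\ge T_1$, and that $u(s,\cdot)\le\theta$ on $[y-\xi_0,y+\xi_0]$. Then $u(t,x)<\theta/2$ for $|x-y|\le c_*\eta(t-s)$.
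\end{lemma}

\begin{proof}
We translate $(s,y)$ to $(0,0)$. Let $\zeta$ be Lipschitz, with $0\le\zeta\le1$, $\zeta=0$ on $[0,\theta]$ and $\zeta=1$ on $[2\theta,\infty)$. By $(\mathcal P)$, for some $c_0=c_0(E)>0$,
$$u_t-u_{xx}\le F^0(u)+\eta^2-c_0\eta\,\zeta(u).$$
We use a supersolution of the type introduced by \citet{FM}:
$$\overline u=S+q+\sigma,\qquad S=\Phi_1+\Phi_2,\qquad\Phi_{1,2}=\Phi(\xi(t)\pm x),\qquad q=\theta e^{-\beta t},$$
where $\xi(0)=\xi_0$ and $\xi'=2c_*\eta-Kq$. The constants $K$ and $\sigma\in(0,\theta/4)$ are chosen below. The normalization of $\Phi$ gives $\overline u\ge u$ at $t=0$.

We have $|F^0(\Phi_1)+F^0(\Phi_2)-F^0(S)|\le C\Phi_1\Phi_2\le Ce^{-2\lambda\xi}$. So $\overline u$ is a supersolution if
\begin{equation}\label{super}
q\big(K(|\Phi_1'|+|\Phi_2'|)-\beta\big)+F^0(S)-F^0(\overline u)+c_0\eta\,\zeta(\overline u)\ \ge\ C\big(c_*\eta+e^{-2\lambda\xi}+\eta^2\big).
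\end{equation}
Note that $\xi\ge\xi_0-K\theta/\beta$, so that $S\le u^++\theta$ for small $\eta$. There are two cases.
\begin{itemize}
\item If $S\le2\theta$ or $S\ge u^+-\theta$, then $F^0(S)-F^0(\overline u)\ge2\beta(q+\sigma)$. The left side of \eqref{super} is at least $2\beta\sigma$.
\item Otherwise $\max(\Phi_1,\Phi_2)\in[\theta,u^+-\theta]$, so $|\Phi_1'|+|\Phi_2'|\ge c_1>0$, and $\zeta(\overline u)=1$. The left side is at least $q(Kc_1-\beta-C_1)+c_0\eta-C_1\sigma$, where $C_1$ is a Lipschitz constant of $F^0$.
\end{itemize}
Take $K=(\beta+C_1)/c_1$ and $\sigma=c_0\eta/(2C_1)$. In both cases the left side is at least a fixed multiple of $\eta$. Hence \eqref{super} holds if $c_*$ is small, $C_*$ is large and $\eta$ is small. Finally, for $|x|\le c_*\eta t$ and $t$ large, $\overline u\le2\Phi(\xi-|x|)+q+\sigma<\theta/2$.
\end{proof}

\paragraph{Step 1. The property $(\mathcal P)$ holds on $[1/r,3/r]$.}
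Consider a solution of \eqref{ODE} with $v(0)=1$, such that $u(t)\ge\theta/2$ at some time $t\ge1/r$. Since $u$ decreases whenever $0<u\le\theta$, we have $u\ge\theta/2$ on $[0,t]$. By \eqref{w}, $w(t)\ge\alpha\Theta(\theta/2)(1-e^{-\vb})/\vb\ge2\eta$. By (A), the solution issued from $u_0^L$ therefore satisfies $(\mathcal P)$ on $[1/r,3/r]$ when $L$ is large.

\paragraph{Step 2. The property $(\mathcal P)$ persists.}
Put $\tau=\xi_0/(2\sqrt2\lambda)$, and let $r$ be so small that $1/r\ge\max(t_1,T_1,2\tau)$. Suppose that $(\mathcal P)$ holds on $[1/r,t)$, with $t\ge3/r$, and that $u(t,x)\ge\theta/2$. Let
\begin{equation}\label{window}
1/r\le t'\le3/(2r),\qquad|y-x|\le c_*\eta/r,
\end{equation}
and put $s=t-t'-\tau\ge1/r$. By lemma \ref{lemgap}, $u(s,\cdot)$ exceeds $\theta$ somewhere in $[y-\xi_0,y+\xi_0]$. It then exceeds $\theta/2$ on a subinterval of length $\theta/(2M)$. By \eqref{low} and the heat kernel formula,
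$$u(t-t',y)\ge\frac c{\sqrt\tau}\exp\Big(-2\lambda^2\tau-\frac{\xi_0^2}{4\tau}\Big)=\frac c{\sqrt\tau}\,e^{-\sqrt2\lambda\xi_0}\ge\eta^{3/4}$$
for small $\eta$, because $1/\sqrt2<3/4$.

The kernel of $e^{dt'\partial_x^2}$ has variance at most $3D/r$. For small $r$, it thus gives mass at least $1/2$ to the interval of $y$ in \eqref{window}. Duhamel's formula in \eqref{w} yields
$$w(t,x)\ge\tfrac14e^{-3\vb/2}\,\alpha\,\Theta(\eta^{3/4})\ge2\eta$$
for small $\eta$. So, at time $t$, $w\ge2\eta$ wherever $u\ge\theta/2$. By uniform continuity, $(\mathcal P)$ extends beyond $t$. Hence it holds for all $t\ge1/r$.

\paragraph{Conclusion.}
Since $u(1/r,+\infty)=0$, lemma \ref{lemgap} applies with $s=1/r$ and some $y$. Thus $u<\theta/2$ on an interval whose ends move linearly to $\pm\infty$. There $u_t-u_{xx}\le-\beta u$, so $u\to0$ locally uniformly.\qed

\subsection{Proof of theorem \ref{thmobile}}

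Since $h>h^-$, the equation $\varphi''+F_1(\varphi)=0$ has an even positive solution with $\max\varphi<1$, which decays like $e^{-\lambda|x|}$, where $\lambda=\sqrt{E-1}$. We recall the standard properties of $A=\partial_x^2+F_1'(\varphi)$ \citep[Chapter 5]{Henry}. It has one positive eigenvalue, with an even eigenfunction $\chi$, and the simple eigenvalue $0$, with the odd eigenfunction $\varphi'$. One has $|\chi|+|\varphi'|\le C\varphi$. If $\Pi$ is the spectral projection on the span of $\chi$ and $\varphi'$, then for some $\beta>0$,
$$\|e^{tA}(1-\Pi)\|\le Ce^{-2\beta t},\qquad\|e^{-tA}\Pi\|\le C\qquad(t\ge0).$$
Also, $A$ has a bounded inverse on even functions. These bounds hold on bounded uniformly continuous functions, both for the supremum norm and for the supremum norm with weight $\cosh(\lambda x/2)$. We take $\beta\le\min(\lambda^2,\alpha E)/4$.

Let $\delta=d/r\ge1$, and set
$$n(x)=\frac1{\cosh(\lambda x/2)}+\delta^{-1/2},\qquad\|p\|_n=\sup\frac{|p|}n.$$
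Splitting $p=(p/n)\,n$ according to the two terms of $n$, we see that the same bounds hold for $\|\cdot\|_n$, uniformly in $\delta$. Moreover, $\|e^{dt\partial_x^2}n\|_\infty\le C(dt)^{-1/2}+\delta^{-1/2}$ and $\beta\le r/2$. Therefore
\begin{equation}\label{dilute}
\int_0^\infty re^{-(r-\beta)t}\,\|e^{dt\partial_x^2}n\|_\infty\,dt\le C\delta^{-1/2}.
\end{equation}

\paragraph{Step 1. Extinction.}
As $h<h^*$, the solutions of \eqref{ODE} starting in $[0,1]\times\{1\}$ converge to the stable state $(0,1)$, uniformly by compactness. By (A), for large $L$ the solution $(u^b,v^b)$ issued from $u_0^L$ comes uniformly close to $(0,1)$. The linear decay rates at this state are $\lambda^2$ and $r$. By comparison, $z^b=(u^b,v^b-1)$ satisfies
\begin{equation}\label{back}
\|z^b(t)\|_\infty\le C_be^{-2\beta t}.
\end{equation}

\paragraph{Step 2. A stationary spike.}
With $u=\varphi+p$ and $v=1+w$, system \eqref{sys} reads
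\begin{equation}\label{pw}
p_t=Ap+N_1,\qquad w_t=(d\partial_x^2-r)w+rN_2,
\end{equation}
where
$$N_1=F_1(\varphi+p)-F_1(\varphi)-F_1'(\varphi)p-\Theta(\varphi+p)w,\qquad N_2=\alpha(1+w)\Theta(\varphi+p)-w^2.$$
We use the norm $\|(p,w)\|=\|p\|_n+K\|w\|_\infty$, with $K\ge1$. On a small ball of radius $\varrho$, we have $|\Theta(\varphi+p)|\le Cn$. For two points of this ball, the differences, denoted by square brackets, satisfy
$$|[N_1]|\le Cn\big(\varrho\|[p]\|_n+\|[w]\|_\infty\big),\qquad|[N_2]|\le Cn\big(\|[p]\|_n+\|[w]\|_\infty\big)+2\varrho\|[w]\|_\infty.$$
By \eqref{dilute}, the map $(p,w)\mapsto(-A^{-1}N_1,(1-\delta\partial_x^2)^{-1}N_2)$ on even functions has Lipschitz constant at most
\begin{equation}\label{lip}
C\big(\varrho+K^{-1}+K\delta^{-1/2}\big).
\end{equation}
We fix $\varrho$ small and $K$ large. For large $\delta$ the map is a contraction, and its value at $0$ is $O(\delta^{-1/2})$. We obtain a steady state $(p_*,w_*)$ of norm $O(\delta^{-1/2})$. In particular $\varphi(0)+p_*(0)>0$.

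\paragraph{Step 3. Solutions converging to the spike.}
Add a forcing term $k=(k_1,k_2)$ to \eqref{pw}, and let $\|k\|_\beta=\sup_te^{\beta t}\|k(t)\|$. Put
$$R_1=N_1(p,w)-N_1(p_*,w_*)+k_1,\qquad R_2=r\big(N_2(p,w)-N_2(p_*,w_*)\big)+k_2,$$
and consider the Lyapunov-Perron equations
\begin{align*}
p(t)-p_*&=-e^{tA}(1-\Pi)p_*+\int_0^te^{(t-s)A}(1-\Pi)R_1\,ds-\int_t^\infty e^{(t-s)A}\Pi R_1\,ds,\\
w(t)-w_*&=-e^{t(d\partial_x^2-r)}w_*+\int_0^te^{(t-s)(d\partial_x^2-r)}R_2\,ds.
\end{align*}
On the ball $\|(p-p_*,w-w_*)\|_\beta\le\varrho/2$, the right-hand side again has a Lipschitz constant of the form \eqref{lip}, which we may assume to be at most $1/2$. So for large $\delta$ and small $\|k\|_\beta$ there is a solution, continuous in $k$, with
$$\|(p-p_*,w-w_*)\|_\beta\le C\big(\delta^{-1/2}+\|k\|_\beta\big).$$
It solves the forced system, with $w(0)=0$ and with $p(0)=:\Sigma(k)$ in the range of $\Pi$.

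Fix $\sigma\in(0,1)$ with $(1+\sigma)\max\varphi\le1$. The set $\mathcal B=\{\psi\in\operatorname{Ran}\Pi:|\psi|\le\sigma\varphi\}$ is a compact convex neighborhood of $0$ in a plane. There are $\delta_1$ and $\eps_1>0$, independent of $r\ge\alpha E$, such that $\Sigma(k)\in\mathcal B$ whenever $\delta\ge\delta_1$ and $\|k\|_\beta\le\eps_1$. We now fix $r$ and $d$, so that $\|\cdot\|$ is equivalent to the supremum norm.

\paragraph{Step 4. Front-like initial conditions.}
For $\psi\in\mathcal B$ and $X>0$, the function
$$u_0(x)=\max\{u_0^L(x+X),\ \varphi(x)+\psi(x)\}$$
satisfies \eqref{CI}. Let $z=(u,v-1)$ be the corresponding solution, and let $z^\psi$ be the one issued from $(\varphi+\psi,1)$. For fixed $T$, the product $|z^\psi(t,x)|\,|z^b(t,x+X)|$ tends to $0$ as $X\to\infty$, uniformly in $x$, $t\le T+1$ and $\psi\in\mathcal B$. So $z^\psi+z^b(\cdot,\cdot+X)$ solves the system and matches the initial condition up to errors $o(1)$. Gronwall's lemma and \eqref{back} give
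$$\sup_{T\le t\le T+1}\|z-z^\psi\|_\infty\le C_be^{-2\beta T}+o(1).$$
Let $\vartheta(t)$ be a smooth cutoff of fixed shape, equal to $1$ for $t\le T$ and to $0$ for $t\ge T+1$. The function $\widetilde z=\vartheta z^\psi+(1-\vartheta)z$ solves the system with a forcing term $k(\psi)$. This term is continuous in $\psi$, supported in $T\le t\le T+1$, and bounded by $C|z-z^\psi|$, with $C$ independent of $T$. Taking $T$ large and then $X$ large, we get $\|k(\psi)\|_\beta\le\eps_1$ for all $\psi\in\mathcal B$.

By Brouwer's theorem, there is $\psi\in\mathcal B$ with $\psi=\Sigma(k(\psi))$. For this $\psi$, the function $\widetilde z$ and the solution of step 3 solve the same Cauchy problem, so they coincide. Since $z=\widetilde z$ for $t\ge T+1$, we conclude that $(u,v)\to(\varphi+p_*,1+w_*)$ uniformly.\qed

\end{document}
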